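# Approximation by local polynomials: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The localisation operator of Brydges and Slade extracts the relevant and marginal parts of a functional of lattice boson and fermion fields. We give a short proof that the operator exists, that it is bounded, and that the remainder contracts under a change of scale. All three facts come from one procedure, in which the factors of a product of fields are moved to a common point, at the price of terms with one more derivative.

## 1 Introduction and main results

The renormalisation group method of Brydges and Slade requires that a functional $F$ of the fields be split into a local polynomial $\operatorname{loc}_YF$ and an irrelevant remainder. The operator $\operatorname{loc}_Y$ is constructed in [4], whose main result is that the remainder is small in the $T_\phi$ semi-norm of the next scale.

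The proof in [4] is carried out on test functions. It constructs lattice Taylor polynomials and a basis dual to the local monomials, bounds the inverse of a scale-dependent triangular matrix, proves a multivariable remainder estimate, and shows that the annihilator of the polynomial test functions is an ideal. The later treatments [1, 2, 6] also work with polynomial test functions.

We work instead with $F$ itself, and none of these steps is needed. We write the Taylor polynomial of $F$ at zero field as a sum of normalised products of derivatives of fields, whose coefficients have $\ell^1$ norm $O(\|F\|_{T_0})$. Moving one factor by one lattice step changes such a product by a product of higher dimension. After a bounded number of rounds of such moves, there remain only a local polynomial and products that are irrelevant by power counting.

The ingredients have precedents. Moving fields to a common point is the standard interpolation step of fermionic renormalisation, where kernels with $L^1$ norms are given from the outset; see [5, Section 5.2]. The $\ell^1$ description of the $T_0$ semi-norm is a form of the duality between injective and projective tensor norms, which is discussed in this setting in [1, Appendix A]. Our contribution is to combine the two. We retain from [3, 4] the use of a cut-off, the triangularity behind uniqueness, and the passage from $\phi=0$ to general $\phi$. The only estimate that we quote is the product property (1.4).

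The rest of Section 1 gives the definitions and statements. The proofs are in Section 2, apart from two lemmas about the semi-norm, which are proved in Section 3.

### 1.1 Fields and semi-norms

The setting is that of [3, 4]. Let $\Lambda$ be the $d$-dimensional discrete torus of period $L^N$, and let $R=L^j$ with $0\le j<N$. There are finitely many fields $\varphi_i(x)$, $x\in\Lambda$, grouped into species, each of which is bosonic or fermionic. A complex boson field and its conjugate count as two fields. Let $\mathcal N$ be the Grassmann algebra generated by the fermion fields, over the complex-valued $C^{p_{\mathcal N}}$ functions of the boson field $\phi$. Its subalgebra $\mathcal N(X)$ consists of the elements that depend only on the fields in $X$.

We write $z=((i_1,x_1),\dots,(i_p,x_p))$ for a sequence listed in order of species, with at most $p_{\mathcal N}$ boson entries. Let $\varphi^z=\varphi_{i_1}(x_1)\cdots\varphi_{i_p}(x_p)$, and let $z!=\prod_s p_s!$, where $p_s$ counts the entries of species $s$. The Taylor coefficients of $F\in\mathcal N$ at boson field $\phi$ and zero fermion field are denoted by $F_z(\phi)/z!$. Within each species, $F_z$ is symmetric for bosons and antisymmetric for fermions.

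A *test function* is a complex function $g$ of $z$. We set
$$
F^\circ=\sum_z\frac1{z!}F_z(0)\varphi^z,\qquad \langle F,g\rangle_\phi=\sum_z\frac1{z!}F_z(\phi)g_z. \tag{1.1}
$$
Let $S$ be the average over permutations of the entries within each species, weighted by the sign of the permutation of the fermion entries. Then $S^2=S$, and
$$
\langle F,g\rangle_0=\langle F^\circ,g\rangle_0,\qquad \langle\varphi^z,g\rangle_0=(Sg)_z. \tag{1.2}
$$

For a unit vector $e$, let $\nabla^ef(x)=f(x+e)-f(x)$. This derivative is *forward* if $e\in\{e_1,\dots,e_d\}$. We write $\nabla^\alpha$ for a product of $|\alpha|$ derivatives, and $\nabla_R^\alpha=R^{|\alpha|}\nabla^\alpha$. Given weights $\mathfrak h_i>0$ that depend only on the species, let $\mathfrak h^{-z}=\prod_k\mathfrak h_{i_k}^{-1}$ and
$$
\|g\|_\Phi=\sup_{z,\alpha}\mathfrak h^{-z}|\nabla_R^\alpha g_z|,\qquad \|F\|_{T_\phi}=\sup_{\|g\|_\Phi\le1}|\langle F,g\rangle_\phi|. \tag{1.3}
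$$
Here $\alpha=(\alpha_1,\dots,\alpha_p)$, where $\alpha_k$ acts on $x_k$ and $|\alpha_k|\le p_\Phi$. To define $\|\phi\|_\Phi$, we regard $\phi$ as a test function supported on sequences of length one. The product property [3, Section 3] states that, for $F,G\in\mathcal N$,
$$
\|FG\|_{T_\phi}\le\|F\|_{T_\phi}\|G\|_{T_\phi}. \tag{1.4}
$$
We take $p_{\mathcal N}$ finite. No constant depends on it, so the estimates extend to $p_{\mathcal N}=\infty$ by monotone convergence.

### 1.2 Local polynomials

Each species has a positive *dimension* $[\varphi_i]$, and the least of these is $[\varphi_{\min}]$. A *local monomial* is a formal product $M=\prod_{k=1}^p\nabla^{\alpha_k}\varphi_{i_k}$. It has degree $p$ and dimension $[M]=\sum_k([\varphi_{i_k}]+|\alpha_k|)$. Fermion factors anticommute, so $M=0$ if one of them is repeated. For a linear combination $P$ of local monomials, $P_x\in\mathcal N$ denotes its evaluation at $x$, and $P(Y)=\sum_{y\in Y}P_y$.

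Fix $d_+\ge0$. Let $\mathcal M_+$ be the finite set of non-zero forward monomials of dimension at most $d_+$, including $1$, with one order of factors chosen for each. Let $d_+'$ be the least dimension exceeding $d_+$ of a non-zero forward monomial. We assume, as is implicit in [4], that monomials of dimension at most $d_+$ have at most $p_\Phi$ derivatives and at most $p_{\mathcal N}$ boson factors.

For each $M\in\mathcal M_+$, fix a linear combination $\hat P(M)$ of local monomials with the same species and the same number of derivatives as $M$ (see also Remark 3.1), such that
$$
\hat P(M)\text{ becomes }M\text{ when each }\nabla^{-e_n}\text{ is replaced by }-\nabla^{e_n}. \tag{1.5}
$$
We extend $\hat P$ linearly and denote its range by $\mathcal V$.

Property (1.5) follows from [4, Definition 1.2(ii)]. That condition asks that $M-\hat P(M)$ have dimension greater than $[M]$, modulo the relation $(1+\nabla^e)(1+\nabla^{-e})=1$. The formal substitution $\nabla^{-e_n}\mapsto-\nabla^{e_n}+(\nabla^{e_n})^2-\cdots$ respects this relation and never lowers dimension, so comparison of the terms of dimension $[M]$ gives (1.5). The symmetry conditions imposed on $\hat P$ in [4] will not be used.

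### 1.3 The operator loc and its estimates

Let $\bar p_\Phi=\max\{1,p_\Phi\}$. We write $X^{(1)}$ and $X_+$ for the sets of points within $\ell^\infty$ distance $\bar p_\Phi$ and $R/2$ of $X$, respectively. A *box* is a product of intervals in $\mathbb Z^d$. A *coordinate patch* is a box $\Lambda'$ such that $\Lambda'^{(1)}$ projects injectively to the torus. We identify $\Lambda'^{(1)}$ with its image, and we measure diameters in these coordinates.

Consider a list $m=((i_1,\alpha_1),\dots,(i_p,\alpha_p))$ in order of species, with $\alpha_k\in\mathbb N_0^d$, and let $[m]=\sum_k([\varphi_{i_k}]+|\alpha_k|)$. The test function $f_m$ equals $\prod_kx_k^{\alpha_k}$ on sequences $((i_1,x_1),\dots,(i_p,x_p))$ with every $x_k\in\Lambda'^{(1)}$, and it vanishes on all other sequences. Let $\Pi$ be the span of the $f_m$ with $[m]\le d_+$. This space is unchanged by translation, reflection or permutation of the coordinates, and $S\Pi\subset\Pi$.

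**Proposition 1.1.** *Let $\varnothing\ne Y\subset\Lambda'$ and $F\in\mathcal N(\Lambda')$. There is exactly one $V\in\mathcal V$ such that*
$$
\langle F,g\rangle_0=\langle V(Y),g\rangle_0\qquad(g\in\Pi). \tag{1.6}
$$
*It is unchanged if $\Lambda'$ is replaced by a smaller patch that still obeys the hypotheses. The zero-field pairing puts $\mathcal V(Y)$ and $S\Pi$ in duality.*

The period of the torus plays no role in this proposition. We define $\operatorname{loc}_YF=V(Y)$.

Constants $C$ depend only on $d$, the fields and their dimensions, $d_+$, $p_\Phi$, $\hat P$, and the numbers $c,A$ below. Constants $\bar C$ may also depend, polynomially, on $R^{-1}\operatorname{diam}X$. Neither kind depends on $L$, $j$, $N$ or $\mathfrak h$.

**Proposition 1.2.** *Let $\varnothing\ne Y\subset X$ and $X_+\subset\Lambda'$. Let $F\in\mathcal N(X)$, and let $V$ be given by (1.6). Then, for $Z\subset Y$,*
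$$
\|V(Z)\|_{T_\phi}\le\bar C\,\frac{|Z|}{|Y|}\,(1+\|\phi\|_\Phi)^{d_+/[\varphi_{\min}]}\,\|F\|_{T_0}. \tag{1.7}
$$
*In particular, $\|\operatorname{loc}_YF\|_{T_0}\le\bar C\|F\|_{T_0}$.*

For the main result, define $\Phi'$ and $T'_\phi$ by (1.3), with $LR$ and $\mathfrak h'$ in place of $R$ and $\mathfrak h$. We assume that $\mathfrak h_i'/\mathfrak h_i\le cL^{-[\varphi_i]}$ for a constant $c\ge1$, and that
$$
p_\Phi\ge d_+'-[\varphi_{\min}]. \tag{1.8}
$$

**Proposition 1.3.** *Let $L^{[\varphi_{\min}]}\ge c$, and let $A<p_{\mathcal N}$ be a positive integer. Let $\varnothing\ne Y\subset X$ and $X_+\subset\Lambda'$. Then, for $F_1,F_2\in\mathcal N(X)$,*
$$
\|F_1(1-\operatorname{loc}_Y)F_2\|_{T'_\phi}\le\bar C\gamma\,(1+\|\phi\|_{\Phi'})^{A'}\sup_{0\le t\le1}\big(\|F_1F_2\|_{T_{t\phi}}+\|F_1\|_{T_{t\phi}}\|F_2\|_{T_0}\big), \tag{1.9}
$$
*where $\gamma=L^{-d_+'}+L^{-(A+1)[\varphi_{\min}]}$ and $A'=A+1+d_+/[\varphi_{\min}]$.*

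### 1.4 The original statements, and an example

Proposition 1.3 is [4, Proposition 1.12], except that $X$ and $Y$ need not be unions of blocks of side $R$. Proposition 1.1 corresponds to [4, Proposition 1.5]. Proposition 1.2, with $X$ equal to a patch $U$, corresponds to [4, Propositions 1.11 and 1.16].

In the two auxiliary propositions we have made explicit two restrictions concerning the torus. First, we compare only nested patches. Second, for $F\in\mathcal N(U)$ we ask that $U_+$ lie in a patch. This is needed in [4] for the application of its Lemma 3.4, and it is automatic if $L>R^{-1}\operatorname{diam}U+2\bar p_\Phi+1$. The following example, which is not used later, shows that neither restriction can simply be dropped.

**Example 1.4.** Take one real boson field in $d=1$, with $[\varphi]=\mathfrak h=1$, $d_+=p_\Phi=2$, $L=4$ and $j=N-1$. The period is then $4R$. Let $r=2R-3$, $U=[-r,r]$, $Y=[0,R-1]$ and $F=\varphi(r)-\varphi(-r)$. The points $\pm r$ are six steps apart on the torus, so $\|F\|_{T_0}\le6/R$.

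The patch $U$ gives $V=(2r/R)\hat P(\nabla^{e_1}\varphi)$. The test function $g_x=\sin(\pi x/2R)$ has bounded norm, and $\langle V(Y),g\rangle_0\to4$ as $R\to\infty$. Thus $\|\operatorname{loc}_YF\|_{T_0}/\|F\|_{T_0}$ is unbounded, although $\operatorname{diam}U\le4R$. Moreover, the patch $[0,2R+4]$ gives the different polynomial $-(6/R)\hat P(\nabla^{e_1}\varphi)$.

## 2 Construction and estimation of loc

### 2.1 Moving the fields

An *atom* is a product
$$
u=\prod_{k=1}^p\mathfrak h_{i_k}^{-1}\nabla_R^{\alpha_k}\varphi_{i_k}(x_k), \tag{2.1}
$$
where $z=((i_k,x_k))_k$ is a sequence as in Section 1.1 and all derivatives are forward, so that $\alpha_k\in\mathbb N_0^d$. Its degree and its dimension $[u]$ are defined as for local monomials. We use the following terms, which refer to expressions as they are written.

- The *shape* $\bar u$ is the multiple of a local monomial obtained by erasing the points $x_k$.
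- The atom is *admissible* if $|\alpha_k|\le p_\Phi$ for all $k$.
- The atom *lies in* a box $Q$ if $x_k$ and $x_k+\alpha_k$ belong to $Q$ for all $k$.
- The *mass* of a sum of atoms $\sum_u\lambda_uu$ is $\sum_u|\lambda_u|$.

By (1.2),
$$
\langle u,g\rangle_0=\mathfrak h^{-z}\nabla_R^\alpha(Sg)_z. \tag{2.2}
$$
A polynomial is annihilated by any derivative whose order exceeds its degree. Therefore
$$
\langle u,f_m\rangle_0=0\qquad\text{if $u$ lies in $\Lambda'^{(1)}$ and $[u]>[m]$}. \tag{2.3}
$$

Suppose that $[u]<d_+'$. Then $\bar u$ is zero or a multiple of an element of $\mathcal M_+$, so $\hat P(\bar u)$ is defined. We evaluate it at $y$ and remove its backward derivatives using $\nabla^{-e}f(x)=-\nabla^ef(x-e)$. By (1.5), this gives
$$
\hat P(\bar u)_y=\sum_v\lambda_vv,\qquad\sum_v|\lambda_v|\le C,\qquad\sum_v\lambda_v\bar v=\bar u, \tag{2.4}
$$
where the $v$ are admissible atoms in $\{y\}^{(1)}$, with the degree and dimension of $u$.

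In the next two lemmas, $Y$ is nonempty and $Q$ is a box with $Y^{(1)}\subset Q\subset\Lambda'^{(1)}$. Let $a$ be the corner of $Q$ with smallest coordinates, and let $D=1+R^{-1}\operatorname{diam}Q$.

**Lemma 2.1.** *Let $u$ be an atom in $Q$ with $[u]<d_+'$. Then each of*
$$
u-\bar u_a,\qquad |Y|^{-1}\hat P(\bar u)(Y)-\bar u_a
$$
*is a sum, of mass at most $CD$, of atoms in $Q$ of dimension $[u]+1$. If (1.8) holds, these atoms are admissible.*

*Proof.* Suppose that $x,x+\alpha\in Q$. Join $a$ to $x$ by a path of at most $dDR$ forward steps $(w,w+e)$. Then
$$
\nabla_R^\alpha\varphi_i(x)=\nabla_R^\alpha\varphi_i(a)+\frac1R\sum_{(w,w+e)}\nabla_R^{\alpha+e}\varphi_i(w). \tag{2.5}
$$
Both $w$ and $w+\alpha+e$ lie between $a$ and $x+\alpha$, and hence in $Q$. We apply (2.5) to the factors of $u$ one at a time. This expresses $u-\bar u_a$ in the required form, with mass at most $pdD$, where $p\le d_+'/[\varphi_{\min}]$.

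For the second expression, apply this result to each $v$ in (2.4) and average over $y\in Y$.

Each new atom has dimension less than $d_+'+1$, and therefore has fewer than $d_+'+1-[\varphi_{\min}]$ derivatives. Under (1.8), it has at most $p_\Phi$. ∎

**Lemma 2.2.** *Let $G$ be a sum of atoms in $Q$, of mass $K$. Then*
$$
G=V(Y)+E,\qquad V=|Y|^{-1}\sum_{u:\,[u]\le d_+}b_u\hat P(\bar u), \tag{2.6}
$$
*where $E$ is a sum of atoms in $Q$ of dimension at least $d_+'$. Both $\sum_u|b_u|$ and the mass of $E$ are at most $CD^{\lceil d_+'\rceil}K$. If (1.8) holds and the atoms of $G$ are admissible, then so are those of $E$.*

*Proof.* By Lemma 2.1, an atom $u$ in $Q$ with $[u]<d_+'$ equals $|Y|^{-1}\hat P(\bar u)(Y)$ plus a sum, of mass at most $CD$, of atoms in $Q$ of dimension $[u]+1$. The first term vanishes unless $[u]\le d_+$.

Make this replacement for every atom of dimension less than $d_+'$, set aside the terms involving $\hat P$, and repeat. Each round multiplies the mass by at most $CD$. After $n$ rounds, every remaining atom has dimension at least $\min\{n,d_+'\}$. Thus $\lceil d_+'\rceil$ rounds suffice. ∎

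### 2.2 Existence and uniqueness: Proof of Proposition 1.1

No norm is involved here, so we may define atoms with $R=\mathfrak h_i=1$. Let $Q=\Lambda'^{(1)}$.

(i) *Existence.* By (1.1), $F^\circ$ is a sum of atoms in $Q$. Lemma 2.2 gives $F^\circ=V(Y)+E$, and $E$ annihilates $\Pi$ by (2.3).

(ii) *Uniqueness.* Let $V=\sum_{M'\in\mathcal M_+}\lambda_{M'}\hat P(M')$, with coefficients not all zero. Choose $M$ of least dimension with $\lambda_M\ne0$, and let $m$ be its list of factors. By Lemma 2.1 for $u=M'_a$, and by (2.3),
$$
\langle V(Y),f_m\rangle_0=|Y|\sum_{M':\,[M']=[M]}\lambda_{M'}\langle M'_a,f_m\rangle_0.
$$
For multi-indices of equal total order, $\nabla^\beta x^\alpha=\alpha!\,\delta_{\alpha\beta}$. By (2.2), $\langle M'_a,f_m\rangle_0$ therefore vanishes unless the factors of $M'$ are a rearrangement of those of $M$, that is, unless $M'=M$. In that case only permutations that fix $m$ contribute. They contribute positively, because $M$ has no repeated fermion factor. Hence $V(Y)$ does not annihilate $\Pi$.

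(iii) *Change of patch.* If $\Lambda''\subset\Lambda'$ also obeys the hypotheses, then (1.6) involves only the values of $g$ on $\Lambda''^{(1)}$. On that set the two spaces $\Pi$ agree.

(iv) *Duality.* By (ii) and (1.2), no non-zero element of $\mathcal V(Y)$ annihilates $S\Pi$. Conversely, suppose that $g\in S\Pi$ annihilates $\mathcal V(Y)$. If the points of $z$ lie in $Q$, then Lemma 2.2 and (2.3) give $g_z=\langle\varphi^z,g\rangle_0=0$. Thus $g=0$. ∎

### 2.3 Norm estimates: Proof of Propositions 1.2–1.3

Let $B$ be the smallest box containing $X$. Since $X_+\subset\Lambda'$, also $B_+\subset\Lambda'$. We now take
$$
Q=(B_+)^{(1)},\qquad p_0=\lceil d_+'/[\varphi_{\min}]\rceil,
$$
so that $D\le R^{-1}\operatorname{diam}X+2\bar p_\Phi+2$. The next two lemmas are proved in Section 3. The second is a version of an estimate in [3, Section 3].

**Lemma 2.3.** *If $F\in\mathcal N(X)$, then $F^\circ$ is a sum of admissible atoms, of mass at most $C\|F\|_{T_0}$, in which every atom of degree less than $p_0$ lies in $Q$.*

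**Lemma 2.4.** *Suppose that $\mathfrak h_i'/\mathfrak h_i\le\rho\le1$ for all $i$, and that $A<p_{\mathcal N}$. Then, for $H\in\mathcal N$,*
$$
\|H\|_{T'_\phi}\le(1+\|\phi\|_{\Phi'})^{A+1}\Big(\|H\|_{T'_0}+\rho^{A+1}\sup_{0\le t\le1}\|H\|_{T_{t\phi}}\Big). \tag{2.7}
$$

*Proof of Proposition 1.2.* Decompose $F^\circ$ by Lemma 2.3, and apply Lemma 2.2 to the atoms of degree less than $p_0$. The other atoms already have dimension at least $d_+'$. They also annihilate $\Pi$, whose elements vanish on sequences of length at least $p_0$. We include them in $E$, and obtain
$$
F^\circ=V(Y)+E. \tag{2.8}
$$
Here $V$ has the form (2.6) with $\sum_u|b_u|\le\bar C\|F\|_{T_0}$, and $E$ is a sum, of mass at most $\bar C\|F\|_{T_0}$, of atoms of dimension at least $d_+'$. Since $E$ annihilates $\Pi$, uniqueness gives $V(Y)=\operatorname{loc}_YF$.

For an admissible atom $v=\mathfrak h_i^{-1}\nabla_R^\alpha\varphi_i(x)$ of degree one,
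$$
\langle v,g\rangle_\phi=\mathfrak h_i^{-1}\nabla_R^\alpha g_{(i,x)}+g_\varnothing\,\mathfrak h_i^{-1}\nabla_R^\alpha\phi_i(x), \tag{2.9}
$$
where the last term is absent for a fermion. Thus $\|v\|_{T_\phi}\le1+\|\phi\|_\Phi$. An atom $u$ with $[u]\le d_+$ has degree at most $d_+/[\varphi_{\min}]$, so (2.4) and (1.4) give
$$
\|\hat P(\bar u)_y\|_{T_\phi}\le C(1+\|\phi\|_\Phi)^{d_+/[\varphi_{\min}]}.
$$
We multiply by $|b_u|/|Y|$ and sum over $u$ and $y\in Z$ to obtain (1.7). ∎

*Proof of Proposition 1.3.* By (2.9), an admissible atom of degree one obeys
$$
\|v\|_{T_0'}\le(\mathfrak h_i'/\mathfrak h_i)L^{-|\alpha|}\le cL^{-[v]}\le1.
$$
Let $u$ be an admissible atom with $[u]\ge d_+'$. Its first $p_0$ factors, or all its factors if there are fewer, have total dimension at least $d_+'$. We bound each of these factors by $cL^{-[v]}$ and the others by $1$. By (1.4), $\|u\|_{T_0'}\le c^{p_0}L^{-d_+'}$.

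Now use (2.8) for $F=F_2$. By (1.8), the atoms of $E$ are admissible, and therefore
$$
\|(1-\operatorname{loc}_Y)F_2\|_{T_0'}=\|E\|_{T_0'}\le\bar CL^{-d_+'}\|F_2\|_{T_0}. \tag{2.10}
$$

Let $H=F_1(1-\operatorname{loc}_Y)F_2$. Since $\|\cdot\|_\Phi\le\|\cdot\|_{\Phi'}$, we have $\|F_1\|_{T_0'}\le\|F_1\|_{T_0}$. The product property, with (2.10) and (1.7) respectively, gives
$$
\begin{aligned}
\|H\|_{T_0'}&\le\bar CL^{-d_+'}\|F_1\|_{T_0}\|F_2\|_{T_0},\\
\|H\|_{T_{t\phi}}&\le\|F_1F_2\|_{T_{t\phi}}+\bar C(1+\|\phi\|_{\Phi'})^{d_+/[\varphi_{\min}]}\|F_1\|_{T_{t\phi}}\|F_2\|_{T_0}.
\end{aligned}
$$
Inserting these bounds in (2.7), with $\rho=cL^{-[\varphi_{\min}]}$, proves (1.9). ∎

## 3 Two properties of the semi-norm

### 3.1 Decomposition into atoms: Proof of Lemma 2.3

The span of the $\varphi^z$ is finite-dimensional, and it is spanned by the finitely many non-zero admissible atoms. Define a norm on it by letting $|G|_*$ be the least mass of a sum of admissible atoms equal to $G$. By the Hahn–Banach theorem, there is a linear functional $\ell$ with $\ell(F^\circ)=|F^\circ|_*$ and with $|\ell(u)|\le1$ for every admissible atom $u$.

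Let $g_z=\ell(\varphi^z)$. Up to sign, backward derivatives are translates of forward derivatives. Each quantity in the supremum defining $\|g\|_\Phi$ therefore equals $|\ell(u)|$ for an admissible atom $u$. Hence $\|g\|_\Phi\le1$ and, by (1.1),
$$
|F^\circ|_*=\ell(F^\circ)=\langle F,g\rangle_0\le\|F\|_{T_0}.
$$
Fix a decomposition of $F^\circ$ of least mass. It remains to bring its atoms of degree less than $p_0$ into $Q$.

Let $\eta$ be a fixed smooth function which equals $1$ on $(-\infty,0]$ and $0$ on $[\frac12,\infty)$. With $B=\prod_n[l_n,r_n]$, define
$$
\chi(x)=\prod_{n=1}^d\eta\Big(\frac{l_n-x_n}R\Big)\eta\Big(\frac{x_n-r_n}R\Big)
$$
on $Q$, and let $\chi=0$ on the rest of the torus. Then $\chi=1$ on $X$ and $\chi=0$ outside $B_+$. By the mean-value theorem, $|\nabla_R^\beta\chi|\le C$ for $|\beta|\le p_\Phi$.

The atoms of degree less than $p_0$ sum to the part of $F^\circ$ of degree less than $p_0$. This is a polynomial in the fields in $X$, so it is unchanged by the substitution $\varphi_i\mapsto\chi\varphi_i$. We make the substitution in each of these atoms. By the Leibniz rule,
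$$
\nabla_R^\alpha(\chi\varphi_i)(x)=\sum_{\beta\le\alpha}\binom\alpha\beta(\nabla_R^{\alpha-\beta}\chi)(x+\beta)\,\nabla_R^\beta\varphi_i(x).
$$
This vanishes unless the box with corners $x$ and $x+\alpha$ meets $B_+$. In that case the box lies in $Q$, since $|\alpha|\le p_\Phi$. Thus each factor becomes a sum, of mass at most $C$, of admissible atoms of degree one in $Q$. As there are fewer than $p_0$ factors, the total mass grows by at most a constant factor. ∎

**Remark 3.1.** Two of our conventions can be varied.

(a) In [4, Definition 1.2], the monomials in $\hat P(M)$ are only required to have the degree and dimension of $M$. If their species differ from those of $M$, the sole change is that the constant in (2.4) includes the ratios of their weights $\prod_k\mathfrak h_{i_k}R^{-|\alpha_k|}$ to that of $M$. These ratios are taken to be $1$ in [4, Lemma 3.2].

(b) If (1.3) allows $p_\Phi$ derivatives in each of the $2d$ directions, then admissibility means $\alpha_k\in\{0,\dots,2p_\Phi\}^d$, and only the cut-off step changes. For $R\ge4p_\Phi$, take $\eta=0$ on $[\frac14,\infty)$. For $R<4p_\Phi$, first expand the atoms of degree less than $p_0$ into atoms without derivatives, at bounded cost.

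### 3.2 Dependence on the field: Proof of Lemma 2.4

This is Taylor's theorem in $t$, as in [3]. Let $h_p(t)$ be the supremum of $|\langle H,g\rangle_{t\phi}|$ over test functions supported on sequences of length $p$, with $\|g\|_{\Phi'}\le1$. Since the norm of a test function is a supremum over lengths, $\|H\|_{T'_{t\phi}}=\sum_ph_p(t)$, and the $T_{t\phi}$ semi-norm splits in the same way. The test functions defining $h_p$ obey $\|g\|_\Phi\le\rho^p$, so
$$
\sum_{p>A}h_p(t)\le\rho^{A+1}\|H\|_{T_{t\phi}}. \tag{3.1}
$$

Let $p\le A$, let $g$ be such a test function, and let $s=\|\phi\|_{\Phi'}$. By the chain rule,
$$
\frac d{dt}\langle H,g\rangle_{t\phi}=\langle H,g^+\rangle_{t\phi},\qquad g^+_z=\sum_k\phi_{z_k}\,g_{z\setminus z_k},
$$
where the sum is over the boson entries of $z$. The function $g^+$ is supported on sequences of length $p+1$, and $\|g^+\|_{\Phi'}\le(p+1)s$. By iteration, for $p\le n\le A+1$, the derivative of order $n-p$ of $\langle H,g\rangle_{t\phi}$ is bounded by $(n!/p!)s^{n-p}h_n(t)$. Taylor's theorem gives
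$$
h_p(1)\le\sum_{n=p}^A\binom np s^{n-p}h_n(0)+\binom{A+1}p s^{A+1-p}\sup_{0\le t\le1}h_{A+1}(t).
$$
We sum over $p\le A$ and use the binomial theorem to obtain
$$
\sum_{p\le A}h_p(1)\le(1+s)^A\|H\|_{T_0'}+\big((1+s)^{A+1}-1\big)\sup_{0\le t\le1}h_{A+1}(t).
$$
Finally, (3.1) bounds both $h_{A+1}(t)$ and $\sum_{p>A}h_p(1)$, and (2.7) follows. ∎
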